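\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\1}{\mathbf 1}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\ACzero}{\mathrm{AC}^0}

\title{Tight Bounds for Local Karchmer--Wigderson and Chopping Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karde\c{s} and Rossman conjectured that the Karchmer--Wigderson Game for parity stays hard for bounded-round protocols when the two inputs are promised to lie at a large constant Hamming distance $k$. They made the same conjecture for their Chopping Game. For $d$-round $m$-ary Chopping strategies that are \emph{affine}, they proved $m\ge n^{\Omega(k^{1/d}/d)}$.

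We prove both conjectures, with an exponent linear in $k$: every $d$-round protocol or Chopping strategy requires $m\ge n^{\Omega(k/d^3)}$. The argument also allows $k$ to grow. For every fixed $d\ge2$ and every odd $k$ up to a small constant times $n$, the optimal message length is $\Theta_d(\min\{k\log(2+N/k),N\})$, where $N=n^{1/(d-1)}$. The proof is an explicit top-down adversary, built from a distance-sensitive form of Pajor's shattering lemma and a greedy choice of mirror sets. We also give a protocol with $m\le n^{O(k/d^2)}$ for odd $k\ge d$, which rules out a lower bound of $n^{\Omega(k/d)}$. Finally, we prove the corresponding conjecture for graphs of high girth.
\end{abstract}

\section{Introduction}

The theorem that parity is not in $\ACzero$ was first proved by random restrictions \cite{Ajt83,FSS84,Has86}, and then by polynomial approximation \cite{Raz87,Smo87}. Through the Karchmer--Wigderson (KW) correspondence \cite{KW90}, it is also a statement about communication. Two players holding $n$-bit strings of opposite parity cannot locate a difference between them with a constant number of $O(\log n)$-bit messages. Direct adversary arguments for this statement, known as \emph{top-down} proofs, were found for depth three \cite{HJP95,MW19}, for depth four \cite{GRSS23}, and recently, by Korten, for every depth \cite{Kor26}.

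Karde\c{s} and Rossman \cite{KR26} asked whether the hardness is already present among pairs of strings at constant distance. Such pairs do not form a rectangle, and a protocol for them need not come from any circuit. A lower bound for them therefore says more than the circuit lower bound does. We answer their question and, for each fixed number of rounds, determine the right order of the bound.

\subsection{The local games}

In the \emph{Distance-$k$ KW Game}, the players hold $x,y\in\cube$ with $\dist(x,y)=k$, and they must agree on an $i$ with $x_i\ne y_i$. A protocol is $m$-ary if each message takes at most $m$ values.

The \emph{Chopping Game} of \cite{KR26} is a relaxation played on a pair of sets. In each round Spoiler shrinks one set by a factor of at most $m$, and Duplicator shrinks the other as she pleases. The two sets then exchange roles. In the \emph{Distance-$k$} version, Spoiler wins once each remaining point differs in some one coordinate from all remaining points of the other set at distance $k$. The \emph{$k$-local} version uses all distances from $1$ to $k$. Protocols give strategies for Spoiler, so lower bounds for the Chopping Game are the stronger ones.

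Conjectures 4.8 and 4.9 of \cite{KR26} concern the Distance-$k$ KW and Chopping Games respectively. They assert that, for all $d$ and $c$, a $d$-round solution needs $m\ge n^c$ whenever $k\ge k_0(d,c)$ and $n$ is large. Even $k$ can be handled by a diagonal argument \cite[Theorem 4.5]{KR26}, so the difficulty lies in odd $k$. There, the main theorem of \cite{KR26} gives $m\ge n^{\Omega(k^{1/d}/d)}$ in the $k$-local game, provided that $k\ge3^d$ and that Spoiler only intersects with affine subspaces.

\subsection{Our results}

Let $O_n$ and $E_n$ be the sets of strings of odd and even weight. For $d\ge2$, put
\[
 N=n^{1/(d-1)},\qquad
 \Lambda=\min\left\{\frac{k}{d^2}\log\Bigl(2+\frac Nk\Bigr),\ \frac Nd\right\}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $d,m\ge2$ and $k\ge1$. Each of the following implies $\log m\ge\Lambda/1000$.
\begin{enumerate}[(i)]
\item Spoiler wins the $d$-round $k$-local $m$-Chopping Game from $(O_n,E_n)$.
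\item We have $k\le2^{-46}n$, and Spoiler wins the $d$-round Distance-$k$ $m$-Chopping Game from $(\cube,\cube)$.
\end{enumerate}
For odd $k$, the starting position in (ii) may be replaced by $(O_n,E_n)$.
\end{theorem}

We have not optimized the numerical constants.

\paragraph{The Distance-$k$ conjectures.}
For fixed $d$ and $k$ and large $n$, the theorem gives
\[
 m\ge n^{k/(4000d^3)}.
\]
This proves both conjectures, with $k_0(d,c)=O(cd^3)$. Compared with the main theorem of \cite{KR26}, the affine hypothesis is removed and $k^{1/d}$ is replaced by $k$. The extra powers of $d$ cost only an absolute constant in their range, since $k/d^3\ge\frac12k^{1/d}/d$ when $k\ge3^d$.

\paragraph{Matching protocols.}
For fixed $d$, Theorem~\ref{thm:main} is optimal up to a constant factor for every odd $k\le2^{-46}n$ (Corollary~\ref{cor:tight}). The message length grows like $k\log(N/k)$ until $k$ is about $N$. From that point on, the distance-$k$ problem is as hard as the whole KW Game for parity.

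The possibility of a lower bound $n^{\Omega(k/d)}$ is raised in \cite{KR26}. We show that no such bound holds: for odd $k\ge d\ge3$ and large $n$, there is a protocol with $m\le n^{O(k/d^2)}$ (Theorem~\ref{thm:amortized}). A factor of $d$ remains between the two exponents.

\paragraph{Parity.}
Letting $k$ be large in part (i) gives $\log m=\Omega(n^{1/(d-1)}/d)$ for the ordinary Chopping Game, and hence for depth-$d$ circuits. For circuits this is a factor of $d$ short of H{\aa}stad's bound \cite{Has86}. Korten's top-down bound is $\log m\ge\epsilon_dn^{1/(d-1)}$ for some $\epsilon_d>0$. Our argument gives a short top-down proof with $\epsilon_d=\Omega(1/d)$.

\paragraph{High-girth graphs.}
Conjecture 6.6 of \cite{KR26} is an analogue for $n$-regular graphs of girth greater than $2k$. We prove it, together with its Chopping version, by a separate spectral argument (Theorem~\ref{thm:graph}).

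\subsection{Related work}

Our adversary belongs to the method of limits, which originates with Sipser \cite{Sip84} and H{\aa}stad, Jukna and Pudl\'ak \cite{HJP95}. G\"o\"os, Riazanov, Sofronova and Sokolov \cite{GRSS23} brought mirror sets and shattering into this method. The closest work is Korten's \cite{Kor26}, and we follow its architecture. There, every point on one side has a partner on the other side within most random subcubes through it. A mirror set lemma reverses this relation, at the price of enlarging the subcubes.

Three further ideas come from \cite{Kor26}. The first is the guided random step in the proof of Lemma~\ref{lem:many}, including the conditioning on the union of two random sets. The second is the use of the standard amplification of downward-closed events in Lemma~\ref{lem:shatter}. The third is to seek an analytic version of Pajor's lemma \cite{Paj85}, which in \cite{Kor26} leads to the harmonic mean transform.

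The subcubes in that argument have dimension growing with $n$, and lying in a common subcube does not keep partners at constant distance. We add two ingredients.
\begin{itemize}
\item A shattering inequality that charges for distance (Lemma~\ref{lem:pajor}). With it, a reversal increases the distance between partners only by an \emph{additive} term. The round elimination of \cite{KR26} multiplies distances, which is the source of its exponent $k^{1/d}$.
\item A bound on how often each point serves as a partner. A greedy construction restores this bound after every round (Lemma~\ref{lem:reverse}). As a result, the mirror set is only a constant factor smaller than the set that it mirrors.
\end{itemize}
To our knowledge, no lower bound with an exponent tending to infinity with $k$ was known for unrestricted protocols at fixed odd distance, with an arbitrary fixed number of rounds.

\subsection*{Outline of the paper}

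Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:shatter} proves the local shattering lemma. Section~\ref{sec:local} constructs Duplicator's strategy and proves Theorem~\ref{thm:main}(i), and Section~\ref{sec:exact} proves part (ii). Section~\ref{sec:upper} contains the protocols, Section~\ref{sec:graph} the result on graphs, and Section~\ref{sec:future} some open questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. We identify $\cube$ with $\F_2^n$, and subsets of $[n]$ with their indicator vectors. Thus $x+S$ is $x$ with the coordinates in $S$ flipped. The density of $A\subseteq\cube$ is $\mu(A)=|A|/2^n$. For $R\subseteq[n]$, let
\[
 \dist_R(x,A)=\min\{|S|:S\subseteq R,\ x+S\in A\},
\]
with $\min\emptyset=\infty$. We write $P\subseteq_pR$ for a random subset that contains each element of $R$ independently with probability $p$.

Protocols are deterministic. Alice speaks first, the players alternate, and a round is one message. A player's output may depend on the transcript and on that player's input.

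\begin{definition}[Local Chopping Games \cite{KR26}]
A \emph{position} is an ordered pair $(A,B)$ of subsets of $\cube$. In one round of the $m$-Chopping Game, Spoiler picks $A'\subseteq A$ with $|A'|\ge|A|/m$, then Duplicator picks $B'\subseteq B$, and the position becomes $(B',A')$.

In the \emph{Distance-$k$} game, a position is \emph{terminal} if every point $y$ of either set has a coordinate $i$ such that $x_i\ne y_i$ for all $x$ in the other set with $\dist(x,y)=k$. In the \emph{$k$-local} game, the condition is imposed for $1\le\dist(x,y)\le k$. In the ordinary game, a position is terminal if a single literal or constant separates the two sets. Spoiler wins the $d$-round game if he can force a terminal position within $d$ rounds.
\end{definition}

A terminal position stays terminal when its sets are shrunk or exchanged. We may therefore assume that exactly $d$ rounds are played. Flipping the first coordinate exchanges $O_n$ and $E_n$, so the games from $(O_n,E_n)$ and $(E_n,O_n)$ are equivalent.

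\begin{proposition}[Protocols give strategies \cite{KR26}]\label{prop:protocol}
If the Distance-$k$ KW Game has a $d$-round $m$-ary protocol, then Spoiler wins the $d$-round Distance-$k$ $m$-Chopping Game from $(\cube,\cube)$.
\end{proposition}

\begin{proof}
Extend the message functions arbitrarily to all inputs. In each round, Spoiler keeps the points of the first set that send the most common next message. After $d$ rounds, all remaining pairs have the same transcript. The output of a player holding $y$ is then a coordinate as required for $y$.
\end{proof}

\section{Local Shattering}\label{sec:shatter}

Pajor's lemma says that a set $A\subseteq\cube$ shatters at least $|A|$ sets of coordinates. If $P$ is shattered, then any change to a point of $A$ on $P$ can be repaired by a change outside $P$. We need the repair to be hardly longer than the change.

\begin{definition}[Excess]
For $P\subseteq R\subseteq[n]$, $x\in\cube$ and $A\subseteq\cube$, put
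\[
 \Delta_{P,R}(x,A)=\max_{S\subseteq P}\bigl(\dist_{R\setminus P}(x+S,A)-|S|\bigr).
\]
\end{definition}

Taking $S=\emptyset$ shows that $\Delta_{P,R}(x,A)\ge\dist_R(x,A)\ge0$. The excess cannot decrease when $P$ grows or when $A$ shrinks. It also satisfies
\begin{equation}\label{eq:lipschitz}
 \Delta_{P,R}(x+T,A)\le\Delta_{P,R}(x,A)+|T|\qquad\text{for all }T\subseteq R.
\end{equation}
Indeed, given $S\subseteq P$, let $S'=S+(T\cap P)\subseteq P$. Then $x+T+S=x+S'+(T\setminus P)$, so
\[
 \dist_{R\setminus P}(x+T+S,A)\le|T\setminus P|+|S'|+\Delta_{P,R}(x,A)\le|T|+|S|+\Delta_{P,R}(x,A).
\]

\begin{lemma}[Pajor's lemma with distances]\label{lem:pajor}
Let $0<\eta<1$, $R\subseteq[n]$ and $A\subseteq\cube$. Let $x\in\cube$ be uniform and, independently, let $P\subseteq_{\eta/(1+\eta)}R$. Then, with the convention $\eta^\infty=0$,
\[
 \E_{x,P}\bigl[\eta^{\Delta_{P,R}(x,A)}\bigr]\ge\mu(A).
\]
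\end{lemma}

For $R=[n]$, the limit $\eta\to1$ is Pajor's lemma.

\begin{proof}
For $f:\cube\to[0,\infty)$ and $i\in R$, define
\[
 (U_if)(x)=\max\{f(x),\,\eta f(x+e_i)\},\qquad
 (V_if)(x)=\min\{f(x),\,\eta^{-1}f(x+e_i)\}.
\]
The maximum and the minimum of two numbers add up to their sum, so
\[
 (U_if)(x)+\eta\,(V_if)(x+e_i)=f(x)+\eta f(x+e_i).
\]
Averaging over $x$ gives
\begin{equation}\label{eq:martingale}
 \frac1{1+\eta}\E_x[U_if]+\frac{\eta}{1+\eta}\E_x[V_if]=\E_x[f].
\end{equation}

Start with $f=\1_A$ and go through the coordinates $i\in R$ in a fixed order. Apply $V_i$ if $i\in P$, and $U_i$ otherwise. Call the result $g_P$. The choice at $i$ is independent of the earlier choices, so \eqref{eq:martingale} yields $\E_{x,P}[g_P(x)]=\mu(A)$.

Written out, $g_P(x)$ is obtained from the expression
\[
 \eta^{|Z\setminus P|-|Z\cap P|}\,\1_A(x+Z),\qquad Z\subseteq R,
\]
by taking nested minima and maxima over the bits of $Z$. The minima are over the bits in $P$, and the maxima are over the other bits. Since $\max\min\le\min\max$, moving all the minima to the outside cannot decrease the value. Hence
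\[
 g_P(x)\le\min_{S\subseteq P}\ \max_{T\subseteq R\setminus P}\eta^{|T|-|S|}\,\1_A(x+S+T)=\eta^{\Delta_{P,R}(x,A)}.\qedhere
\]
\end{proof}

Lemma~\ref{lem:pajor} provides small excess only with a probability comparable to $\mu(A)$, and at points that need not lie in $A$. We remove both defects by applying it to the set of points at which the desired conclusion fails.

\begin{lemma}[Local shattering]\label{lem:shatter}
Let $L\ge1$ be an integer, let $0<\eta<1$, and put $t=\lfloor L/\log(1/\eta)\rfloor$. Let $0\le\theta\le\eta/(22L)$. For all $A\subseteq\cube$ and $R\subseteq[n]$, the set
\[
 A^*=\Bigl\{x\in A:\ \Pr_{P\subseteq_\theta R}[\Delta_{P,R}(x,A)>2t]>\tfrac1{16}\Bigr\}
\]
has density at most $2^{1-L}$.
\end{lemma}

\begin{proof}
Let $P'\subseteq_{\eta/(1+\eta)}R$. Since $11L\theta\le\eta/2\le\eta/(1+\eta)$, we can couple $P'$ so that it contains $11L$ independent samples $P\subseteq_\theta R$. The excess is monotone in $P$. Therefore every $x\in A^*$ satisfies
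\begin{equation}\label{eq:amplify}
 \Pr_{P'}[\Delta_{P',R}(x,A)\le2t]\le(15/16)^{11L}\le2^{-L}.
\end{equation}

We claim that $\Pr_{P'}[\Delta_{P',R}(u,A^*)\le t]\le2^{-L}$ for every $u\in\cube$. If $\dist_R(u,A^*)>t$, the probability is zero. Otherwise fix a point $x=u+T\in A^*$ with $T\subseteq R$ and $|T|\le t$. This choice does not depend on $P'$. By monotonicity and \eqref{eq:lipschitz},
\[
 \Delta_{P',R}(x,A)\le\Delta_{P',R}(x,A^*)\le\Delta_{P',R}(u,A^*)+t,
\]
so the claim follows from \eqref{eq:amplify}.

Lemma~\ref{lem:pajor}, applied to $A^*$, now gives $\mu(A^*)\le2^{-L}+\eta^{t+1}$. Finally, $\eta^{t+1}\le2^{-L}$ by the choice of $t$.
\end{proof}

\section{Lower Bound for the $k$-Local Game}\label{sec:local}

\subsection{Limits and links}

\begin{definition}[Limits and links]
Let $P\subseteq_p[n]$. A point $x$ is a \emph{$(p,w)$-limit} of $B$ if $\Pr_P[\dist_P(x,B)\le w]\ge\frac12$. A \emph{$(p,w)$-link from $A$ to $B$} is a partial map $\phi:A\times2^{[n]}\to B$ with the following properties.
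\begin{enumerate}[(L1)]
\item If $\phi(x,P)$ is defined, then it equals $x+S$ for some $S\subseteq P$ with $|S|\le w$.
\item For every $x\in A$, the value $\phi(x,P)$ is defined with probability at least $\frac12$.
\item For every $y\in B$, the \emph{load} $\sum_{x\in A}\Pr_P[\phi(x,P)=y]$ is at most $2$.
\end{enumerate}
\end{definition}

By (L1) and (L2), every point of $A$ is a $(p,w)$-limit of $B$. A link remains a link when it is restricted to a subset of $A$, so Spoiler cannot destroy it by chopping $A$. Duplicator's task is to reverse its direction before he chops $B$.

In the next two lemmas, $L$, $\eta$ and $t$ are as in Lemma~\ref{lem:shatter}. We assume that $p>0$ and that $q:=22Lp/\eta$ is at most $1$.

\begin{lemma}[Many limits]\label{lem:many}
Suppose that there is a $(p,w)$-link $\phi$ from $A$ to $B$, and that $\mu(A)\ge2^{5-L}$. Then at least $|A|/8$ points of $B$ are $(q,w+2t)$-limits of $A$.
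\end{lemma}

\begin{proof}
Independently choose a uniform $x\in A$, a set $P\subseteq_p[n]$, and a set $Q\subseteq_q[n]$. Put $R=P\cup Q$. Conditioned on $R$, we have $P\subseteq_\theta R$, where
\[
 \theta=\frac p{p+q-pq}\le\frac pq=\frac\eta{22L}.
\]
Applying Lemma~\ref{lem:shatter} for each value of $R$, we obtain
\begin{equation}\label{eq:good}
 \Pr[\Delta_{P,R}(x,A)>2t]\le\frac{2^{1-L}}{\mu(A)}+\frac1{16}\le\frac18.
\end{equation}

Let $y=\phi(x,P)$ whenever this is defined. If $y$ is defined and $\Delta_{P,R}(x,A)\le2t$, then (L1) and the inclusion $R\setminus P\subseteq Q$ give
\[
 \dist_Q(y,A)\le\dist_{R\setminus P}(y,A)\le w+2t.
\]

Let $M\subseteq B$ be the set of $(q,w+2t)$-limits of $A$ in $B$. The set $Q$ is independent of $(x,P)$. So, conditioned on $y$ being defined and outside $M$, we have $\dist_Q(y,A)>w+2t$ with probability at least $\frac12$. By \eqref{eq:good}, the probability that $y$ is defined and outside $M$ is therefore at most $\frac14$. Now (L2) gives $\Pr[y\in M]\ge\frac14$, while (L3) gives $\Pr[y\in M]\le2|M|/|A|$.
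\end{proof}

The limits found in Lemma~\ref{lem:many} might all depend on a small part of $A$, which would violate (L3) in the reverse direction. However, the lemma applies to every large subset of $A$. We can therefore keep finding new limits while avoiding the points that are already heavily used.

\begin{lemma}[Reversing a link]\label{lem:reverse}
Suppose that there is a $(p,w)$-link $\phi$ from $A$ to $B$, and that $\mu(A)\ge2^{6-L}$. Then there are a set $B'\subseteq B$ with $|B'|\ge|A|/9$ and a $(q,w+2t)$-link from $B'$ to $A$.
\end{lemma}

\begin{proof}
We build $B'$ and the new link $\psi$ one point at a time, starting from $B'=\emptyset$. At each stage, let $A_0$ be the set of points of $A$ whose current load under $\psi$ is at most $1$. Suppose that some $y\in B\setminus B'$ is a $(q,w+2t)$-limit of $A_0$. Then add $y$ to $B'$. For every $Q$ with $\dist_Q(y,A_0)\le w+2t$, let $\psi(y,Q)$ be a point of $A_0$ that attains this distance. Stop when there is no such $y$.

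Properties (L1) and (L2) hold by construction. One step adds a total load of at most $1$, and adds it only to points whose load was at most $1$. Hence (L3) holds as well.

When the process stops, the total load is at most $|B'|$, so $|A\setminus A_0|\le|B'|$. Suppose that $|B'|<|A|/9$. Then $|A_0|>8|A|/9$, and in particular $\mu(A_0)\ge2^{5-L}$. Apply Lemma~\ref{lem:many} to the restriction of $\phi$ to $A_0$. It gives at least $|A_0|/8>|B'|$ points of $B$ that are $(q,w+2t)$-limits of $A_0$. One of them lies outside $B'$, so the process would not have stopped.
\end{proof}

\subsection{Duplicator's strategy}

To prove Theorem~\ref{thm:main}, we assume that
\begin{equation}\label{eq:assume}
 \log m<\Lambda/1000
\end{equation}
and show that Duplicator survives. We use the parameters
\[
 L=\lceil6d\log m\rceil,\qquad\eta=\frac{66L}N,\qquad t=\left\lfloor\frac L{\log(1/\eta)}\right\rfloor,\qquad X=2+\frac Nk.
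\]

\begin{lemma}[Parameters]\label{lem:param}
Under \eqref{eq:assume}, we have $L<\frac1{140}\min\{\frac kd\log X,\,N\}$, $\eta<\frac12$, and $2dt\le k/3$.
\end{lemma}

\begin{proof}
The first bound follows from $L\le7d\log m$, and it implies the second.

We next show that $1/\eta\ge\sqrt X$. This is clear if $X\le4$. Otherwise $N>kX/2$. Moreover, $d\ge2$ and $\log X\le2\sqrt X$ give $L<k\sqrt X/140$. Hence $1/\eta=N/(66L)>\frac{70}{66}\sqrt X$.

It follows that $t\le2L/\log X<k/(70d)$.
\end{proof}

The next statement lets Duplicator discard half of each set before she mirrors it. This freedom is needed only in Section~\ref{sec:exact}.

\begin{proposition}[Duplicator's strategy]\label{prop:strategy}
Assume \eqref{eq:assume}. Suppose that every set $S$ with $\mu(S)\ge2^{7-L}$ has a designated subset $S^\circ$ with $|S^\circ|\ge|S|/2$. Then Duplicator can play from $(O_n,E_n)$ so that the position $(A,B)$ after $d$ rounds has the following properties. We have $\mu(A)\ge2^{7-L}$ and $B\ne\emptyset$. Moreover, for all $y\in B$ and $i\in[n]$, there is an $x\in A^\circ$ such that
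\[
 x_i=y_i,\qquad\dist(x,y)\text{ is odd},\qquad\dist(x,y)\le1+k/3.
\]
\end{proposition}

\begin{proof}
For $1\le j\le d$, put $p_j=(N/3)^{j-1}/n$ and $w_j=1+2(j-1)t$. Then $p_{j+1}=22Lp_j/\eta$ and $p_j\le p_d=3^{-(d-1)}\le\frac13$.

Write $(T_j,S_{j-1})$ for the position before round $j$, and $S_j\subseteq T_j$ for Spoiler's choice in that round. Thus $T_1=O_n$ and $S_0=E_n$. For $j\le d$, Duplicator maintains the following invariant:
\begin{center}
$\mu(T_j)\ge\frac12(18m)^{-(j-1)}$, and there is a $(p_j,w_j)$-link from $T_j$ to $S_{j-1}$.
\end{center}

For $j=1$, let $\phi(x,P)=x+e_{\min P}$ when $P\ne\emptyset$. This is defined with probability $1-(1-1/n)^n>\frac12$. It is injective in $x$ for each $P$, so every load is at most $1$.

Suppose that the invariant holds for some $j\le d-1$. Then
\[
 \log\frac1{\mu(S_j)}\le1+(d-1)\log m+5(d-2)\le L-7.
\]
So $S_j^\circ$ is defined and has density at least $2^{6-L}$. Restrict the link to $S_j^\circ$ and apply Lemma~\ref{lem:reverse}. We obtain a set $T_{j+1}\subseteq S_{j-1}$ with
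\[
 |T_{j+1}|\ge|S_j^\circ|/9\ge|T_j|/(18m),
\]
and a $(p_{j+1},w_{j+1})$-link from $T_{j+1}$ to $S_j^\circ\subseteq S_j$. Duplicator answers with $T_{j+1}$, which restores the invariant.

In round $d$ she keeps all of $S_{d-1}$. The final position is $(A,B)=(S_{d-1},S_d)$. Here $\mu(A)\ge2^{7-L}$, and $B$ is a nonempty subset of $T_d$. Every $y\in B$ is a $(p_d,w_d)$-limit of $A^\circ$.

Fix $y\in B$ and $i\in[n]$. A set $P\subseteq_{p_d}[n]$ contains $i$ with probability at most $\frac13<\frac12$. Hence some $P$ that omits $i$ has $\dist_P(y,A^\circ)\le w_d$. Let $x\in A^\circ$ attain this distance. Then $x_i=y_i$, and $\dist(x,y)\le w_d\le1+k/3$ by Lemma~\ref{lem:param}. The distance is odd because $A$ and $B$ lie in opposite parity classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Assume \eqref{eq:assume}, and apply Proposition~\ref{prop:strategy} with $S^\circ=S$. Every positive integer that is at most $1+k/3$ is at most $k$. So no coordinate works for any point of $B$, and the final position is not terminal in the $k$-local game.
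\end{proof}

\begin{corollary}[Parity]
Let $d,m\ge2$. If Spoiler wins the ordinary $d$-round $m$-Chopping Game from $(O_n,E_n)$, then $\log m\ge n^{1/(d-1)}/(1000d)$. The same bound holds for the fan-in $m$ of depth-$d$ circuits for parity.
\end{corollary}

\begin{proof}
Such a strategy wins the $k$-local game for every $k$, and $\Lambda=N/d$ when $k\ge dN$. A depth-$d$ circuit of fan-in $m$ gives Spoiler a $d$-round win from $(O_n,E_n)$ or from $(E_n,O_n)$ \cite[Proposition 2.7]{KR26}.
\end{proof}

\section{Lower Bound at Exact Distance}\label{sec:exact}

Proposition~\ref{prop:strategy} produces pairs whose distance is too small. We lengthen them by one further step, of even length, taken inside the dense set $A$.

\subsection{Steps of prescribed length}

For fixed $r$, an estimate like the following one is derived in \cite[Lemma 4.3]{KR26} from a theorem of Frankl and F\"uredi \cite{FF85}. We need uniformity in $r$. We obtain it from Hoffman's bound and the standard estimate for the zeros of Krawtchouk polynomials, and include the proof for completeness.

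\begin{lemma}[One forbidden distance]\label{lem:forbidden}
Let $r$ be even, with $2\le r\le\nu/2$. If $A\subseteq\{0,1\}^\nu$ has no two points at distance $r$, then its density $\alpha$ is at most $(16r/\nu)^{r/2}$.
\end{lemma}

\begin{proof}
The characters of $\F_2^\nu$ are eigenvectors of the graph that joins points at distance $r$. The eigenvalues are the elementary symmetric polynomials $\mathrm e_r(\sigma)$ for $\sigma\in\{\pm1\}^\nu$, and the trivial character has eigenvalue $\binom\nu r$.

Let $s=\sum_i\sigma_i$. Then $s\,\mathrm e_j=(j+1)\mathrm e_{j+1}+(\nu-j+1)\mathrm e_{j-1}$. Hence $j!\,\mathrm e_j(\sigma)=F_j(s)$, where
\[
 F_0=1,\qquad F_1=s,\qquad F_{j+1}=sF_j-j(\nu-j+1)F_{j-1}.
\]
So $F_r$ is an even polynomial. It is the characteristic polynomial of the symmetric tridiagonal $r\times r$ matrix with zero diagonal and off-diagonal entries $\sqrt{j(\nu-j+1)}\le\sqrt{r\nu}$. Therefore $F_r(s)=\prod_{i=1}^{r/2}(s^2-s_i^2)$ for real numbers $s_i$ with $s_i^2\le4r\nu$.

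If $F_r(s)<0$, then $s^2\le4r\nu$, and every factor has absolute value at most $4r\nu$. Thus every eigenvalue is at least $-(4r\nu)^{r/2}/r!$. Since $A$ spans no edge, Parseval's identity gives
\[
 0\ge\alpha^2\binom\nu r-\alpha\,\frac{(4r\nu)^{r/2}}{r!}.
\]
The lemma follows because $r!\binom\nu r\ge(\nu/2)^r$.
\end{proof}

\begin{definition}[Flexible points]
A point $x\in A$ is \emph{flexible in $A$} if the following holds for every even $r\in[k/3,k]$ and every $U\subseteq[n]$ with $|U|\le k$: there is a set $T\subseteq[n]\setminus U$ with $|T|=r$ and $x+T\in A$.
\end{definition}

\begin{lemma}[Few points are inflexible]\label{lem:flexible}
Let $2\le k\le2^{-46}n$. For every $A\subseteq\cube$, the set of points of $A$ that are not flexible in $A$ has density at most $(k/n)^{k/12}$.
\end{lemma}

\begin{proof}
Fix an even $r\in[k/3,k]$. Let $A_r$ be the set of points that violate the definition for this $r$, and choose a violating set $U(x)$ for each $x\in A_r$.

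A uniformly random set $R\subseteq[n]$ of size $\nu=\lceil n/2\rceil$ misses $U(x)$ with probability at least $((n/2-k)/n)^k\ge4^{-k}$. So for some $R$, the set $A'=\{x\in A_r:U(x)\cap R=\emptyset\}$ has density at least $4^{-k}\mu(A_r)$. No subcube with free coordinates $R$ contains two points of $A'$ at distance $r$. Applying Lemma~\ref{lem:forbidden} in each such subcube gives
\[
 \mu(A')\le(32k/n)^{r/2}\le(32k/n)^{k/6}.
\]
There are at most $2^k$ values of $r$. The total density is therefore at most
\[
 8^k(32k/n)^{k/6}=(2^{23}k/n)^{k/6}\le(k/n)^{k/12}.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Assume \eqref{eq:assume}. Since $N\le n$ and $2+n/k\le(n/k)^2$, Lemma~\ref{lem:param} gives $L\le\frac k{12}\log(n/k)$. So for $k\ge2$, the inflexible points of any set have density at most $2^{-L}$, by Lemma~\ref{lem:flexible}.

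\medskip\noindent\emph{Even $k$.}
We use the diagonal argument of \cite[Theorem 4.5]{KR26}, which is credited there to Tarui. Starting from $(\cube,\cube)$, Duplicator always answers with a copy of Spoiler's set. The final position is $(S,S)$, with $\mu(S)\ge m^{-d}>2^{-L}$. Hence $S$ has a flexible point $y$. For any coordinate $i$, taking $r=k$ and $U=\{i\}$ gives a point of $S$ at distance $k$ from $y$ that agrees with $y$ at $i$. The position is not terminal.

\medskip\noindent\emph{Odd $k$, starting from $(O_n,E_n)$.}
For $k=1$ this is part (i), so let $k\ge3$. Let $S^\circ$ be the set of flexible points of $S$. If $\mu(S)\ge2^{7-L}$, then $|S^\circ|\ge|S|/2$, so Proposition~\ref{prop:strategy} applies. Let $(A,B)$ be the final position.

Fix $y\in B$ and $i\in[n]$, and let $x\in A^\circ$ be the point given by the proposition. Put
\[
 r=k-\dist(x,y),\qquad U=\{i\}\cup\{j:x_j\ne y_j\}.
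\]
Then $r$ is even, $k\ge r\ge\frac{2k}3-1\ge\frac k3$, and $|U|\le2+\frac k3\le k$. Since $x$ is flexible, there is a set $T$ disjoint from $U$ with $|T|=r$ and $x+T\in A$. The point $x+T$ is at distance exactly $k$ from $y$ and agrees with $y$ at $i$. The position is not terminal.

\medskip\noindent\emph{Odd $k$, starting from $(\cube,\cube)$.}
At least half of Spoiler's first set $S_1$ lies in one parity class, which by symmetry we take to be $O_n$. Then $S_1\cap O_n$ is a legal first move from $(O_n,E_n)$. Duplicator pretends that this move was made, and follows her strategy for that game. All her answers are legal in the real game. After round two, the real and pretended positions coincide.
\end{proof}

\begin{corollary}[The Distance-$k$ conjectures]\label{cor:conj}
Fix $d\ge2$ and $k\ge1$, and let $n$ be sufficiently large. Every $d$-round $m$-ary protocol for the Distance-$k$ KW Game has $m\ge n^{k/(4000d^3)}$. The same bound holds for every winning strategy in Theorem~\ref{thm:main}.
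\end{corollary}

\begin{proof}
For large $n$, we have $\Lambda\ge\frac k{2d^2}\log N\ge\frac k{2d^3}\log n$. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:protocol}.
\end{proof}

A one-round win is also a two-round win, so the case $d=1$ of the Chopping conjecture is covered as well.

\section{Upper Bounds}\label{sec:upper}

Both protocols in this section combine the usual block search for parity with syndrome decoding, which is used for two rounds in \cite[Theorem 4.2]{KR26}. They work whenever $z=x+y$ has odd weight at most $k$.

Pad the inputs with zeros, and arrange the coordinates as the leaves of a complete $b$-ary tree. Call a node \emph{odd} if $z$ has odd weight on the leaves below it. The root is odd, and an odd leaf is a correct answer. At an internal node, let $v(x)\in\F_2^b$ list the parities of $x$ below the $b$ children. If the node is odd, then $v(z)=v(x)+v(y)$ has odd weight at most $k$, and its support is the set of odd children.

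\begin{theorem}[A fixed number of rounds]\label{thm:upper}
For $d\ge2$ and odd $k$, the Distance-$k$ KW Game has a $d$-round protocol whose messages have $O(\min\{k\log(2+N/k),N\})$ bits.
\end{theorem}

\begin{proof}
Use a tree of depth $d-1$ with $b=\lceil N\rceil$. Let $H$ be a linear map on $\F_2^b$ that is injective on vectors of weight at most $k$. If $k\ge b/4$, take the identity. Otherwise, a union bound over random matrices gives such a map with $\lceil\log\sum_{j\le2k}\binom bj\rceil$ output bits. In both cases, the output length of $H$ and the number $\lceil\log b\rceil$ are within the stated bound.

Alice first sends $Hv(x)$ for the root. In each later round, the speaker computes $Hv(z)$ for the current node, decodes $v(z)$, and names an odd child. This child becomes the current node. Unless it is a leaf, the speaker also sends the image under $H$ of his or her own parity vector at that node. Round $d$ names an odd leaf.
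\end{proof}

\begin{corollary}[Tight bound]\label{cor:tight}
Let $d\ge2$, and let $k\le2^{-46}n$ be odd. The least value of $\log m$ for which the Distance-$k$ KW Game has a $d$-round $m$-ary protocol is
\[
 \Theta_d\bigl(\min\{k\log(2+N/k),\,N\}\bigr).
\]
The same holds for the Distance-$k$ Chopping Game.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:upper} with Proposition~\ref{prop:protocol}.
\end{proof}

For fixed $k$, the protocol above has $m=n^{O(k/d)}$, because it prepares for $k$ odd children at every level. But every odd child that is left behind takes away part of the weight of $z$. The next protocol exploits this.

\begin{theorem}[Many rounds]\label{thm:amortized}
For $d\ge3$ and odd $k$, the Distance-$k$ KW Game has a $d$-round protocol whose messages have
\[
 O\Bigl(\bigl(1+\tfrac kd\bigr)\bigl(1+\tfrac{\log n}d\bigr)\Bigr)
\]
bits. In particular, $m\le n^{O(k/d^2)}$ suffices when $k\ge d$ and $n\ge2^d$.
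\end{theorem}

\begin{proof}
Put $h=\lfloor(d+1)/4\rfloor\ge d/6$, $b=\lceil n^{1/h}\rceil$, $\ell=\lceil k/h\rceil$ and $s=\lceil\log(b+1)\rceil$. Use a tree of depth $h$. Choose distinct nonzero elements $a_1,\dots,a_b$ of $\F_{2^s}$, and define the checks $\sigma_j(v)=\sum_iv_ia_i^{2j-1}$. By the BCH bound \cite{BRC60}, the first $r$ checks are injective on vectors of weight at most $r$.

The players descend through odd nodes by means of \emph{trials}, each of which takes two rounds. In the $j$th trial at a node, Alice sends the next $\ell$ checks of $v(x)$. Bob then knows the first $j\ell$ checks of $v(z)$. He looks for a nonzero vector of weight at most $j\ell$ with these checks, and picks a child in its support. If there is no such vector, he picks any child. He sends the name of the child and the parity of $y$ below it. Alice now knows whether this child is odd, and says so in the first bit of her next message. If it is odd, the players move to it.

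Let $k_1,\dots,k_h$ be the numbers of odd children of the internal nodes visited. At the $i$th node, the $j$th trial succeeds if $j\ell\ge k_i$. So at most $1+(k_i-1)/\ell$ trials are made there. Moving to the chosen child reduces the weight of $z$ below the current node by at least $k_i-1$. Hence $\sum_i(k_i-1)\le k-1<h\ell$, and there are at most $2h-1$ trials in all.

Including Alice's last confirmation, the protocol takes at most $4h-1\le d$ rounds. No message has more than $\ell s+1$ bits.
\end{proof}

\section{High-Girth Graphs}\label{sec:graph}

In the graph version of the problem \cite[Section 6]{KR26}, the players hold vertices $x$ and $y$ at distance $k$ in a graph $G$. Each must output the neighbor of his or her own vertex that is at distance $k-1$ from the other vertex. The Chopping Game starts from two copies of $V(G)$. In a terminal position $(A,B)$, each $x\in A$ has a neighbor $x'$ at distance $k-1$ from every $y\in B$ with $\dist_G(x,y)=k$, and the symmetric condition holds for $B$. The proof of Proposition~\ref{prop:protocol} applies without change.

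Conjecture 6.6 of \cite{KR26} asks for $n$-regular graphs of girth greater than $2k$ on which $d$-round protocols need messages of $\Omega_d(k\log n)$ bits. It follows from the standard expander mixing argument.

\begin{theorem}[High-girth lower bound]\label{thm:graph}
For all $k\ge1$ and $n\ge10$, there is a finite connected $n$-regular graph $G$ of girth greater than $2k$ with the following property. If Spoiler wins the $d$-round Distance-$k$ $m$-Chopping Game on $G$, then $m^d\ge\frac1{16}(n/64)^k$.
\end{theorem}

\begin{proof}
Consider a uniformly random $n$-regular graph on an even number of vertices tending to infinity. With probability tending to one, all its nontrivial eigenvalues have absolute value at most $2\sqrt{n-1}+1\le3\sqrt n$ \cite{Fri08,Bor20}. With probability bounded away from zero, its girth exceeds $2k$ \cite{Bol80}. Fix a graph $G=(V,E)$ with both properties. It is connected, because $3\sqrt n<n$.

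For $0\le j\le k$, let $M_j$ be the $0$--$1$ matrix of pairs at distance $j$. By the girth condition, its row sums are $\delta_0=1$ and $\delta_j=n(n-1)^{j-1}$ for $j\ge1$. In the same range, $M_2=M_1^2-nI$, and $M_{j+1}=M_1M_j-(n-1)M_{j-1}$ for $j\ge2$. By induction, $M_j$ has norm at most $(4\sqrt n)^j$ on the vectors orthogonal to the constants.

Let $(A,B)$ be a terminal position, and put $\gamma=|A||B|/|V|^2$. Let $g(v)$ be the number of $x\in A$ with $x'=v$. The entries of $g$ sum to $|A|$ and are at most $n$, so $\|g\|_2^2\le n|A|$. Since the position is terminal,
\[
 \langle\1_A,M_k\1_B\rangle\le\langle g,M_{k-1}\1_B\rangle.
\]
Separating the constant components and dividing by $|V|$ gives
\[
 \gamma\delta_k-(4\sqrt n)^k\sqrt\gamma\le\gamma\delta_{k-1}+(4\sqrt n)^{k-1}\sqrt{n\gamma}.
\]
As $\delta_k-\delta_{k-1}\ge\frac12(n/2)^k$, we conclude that $\gamma\le16(64/n)^k$. If Duplicator never removes a vertex, then $\gamma\ge m^{-d}$ after $d$ rounds.
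\end{proof}

This proof relies on expansion, which is a global property of $G$. It does not come from a local principle of the kind sought in \cite{KR26}.

\section{Future Directions}\label{sec:future}

For odd $k$, with $k$ large in terms of $d$ and $n$ large in terms of both, the optimal $m$ lies between $n^{\Omega(k/d^3)}$ and $n^{O(k/d^2)}$. We have not determined the correct power of $d$. The loss in our argument has a single source. Each reversal pays for the total density lost during the game, $L=\Theta(d\log m)$, and not just for the $\log m$ bits of the latest round. A version of Lemma~\ref{lem:reverse} that charges each round only once would close the gap. It would also give a top-down proof of H{\aa}stad's bound with an absolute constant in the exponent.

The starting position enters the invariant in Proposition~\ref{prop:strategy} only through its density and one initial link. It would be interesting to find forms of Lemma~\ref{lem:pajor} for sparse domains, or for flips along a general family of directions. Either would extend the method to problems in which the coordinates of the cube play no special role.

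\end{document}
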